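\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}
\title{On Bost-Connes type systems for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Bost-Connes type systems for all closed oriented $3$-manifolds, with the closed orbits of a pseudo-Anosov flow in the role of primes, and determine their phase transition. We also show that the C$^*$-algebra of such a system determines the manifold. The reason is that a pseudo-Anosov flow can be recovered from the linking of its closed orbits.
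\end{abstract}

\maketitle

\section*{Introduction}

Arithmetic topology compares number fields with $3$-manifolds, primes with knots, and field extensions with branched coverings \cite{mor}. Morishita asked whether the system of Bost and Connes \cite{bc}, along with its versions for number fields, has a counterpart for $3$-manifolds; the question is recorded in \cite{mx}. Guided by \cite[Problem 1.1]{cmr} and by the reconstruction theorem of \cite{kt}, we give it the following precise form.

{\em Given a closed connected oriented $3$-manifold $M$, find an infinite link $L$ in $M$, with lengths assigned to its components, and a C$^*$-dynamical system $(\A,\sigma)$ such that
\begin{itemize}
\item[(i)] the partition function is the zeta function of $L$;
\item[(ii)] the Galois group $G$ of the maximal abelian covering of $M$ branched over $L$ acts by symmetries;
\item[(iii)] there is exactly one KMS$_\beta$-state for $0<\beta\le\beta_c$, where $\beta_c$ is the abscissa of convergence of the zeta function;
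\item[(iv)] for $\beta>\beta_c$ the group $G$ permutes the extremal KMS$_\beta$-states freely and transitively;
\item[(v)] the system determines $M$.
\end{itemize}}
\noindent The two further requirements of \cite{cmr} concern algebraic values of states over a base field, and we do not consider them.

For number fields the system was defined by Ha and Paugam \cite{hp}. Properties (i)--(iv) are due to Laca, Larsen and Neshveyev \cite{lln}, and (v) to Kubota and Takeishi \cite{kt}, who rely on \cite{clms}. In topology the only earlier construction we know is that of Marcolli and Xu \cite{mx}. It is built from the semigroup of knots under connected sum and is specific to the $3$-sphere and its cyclic branched coverings. Two ingredients of a general solution are available. McMullen \cite{mcm} showed that closed orbits of mixing pseudo-Anosov flows obey the Chebotarev law, and Niibo and Ueki \cite{nu} developed an idelic class field theory for infinite links. In the direction of (v), Gropper, Ueki and Wang \cite{guw} recover a branched covering of a fixed link in the $3$-sphere from its nonabelian Galois group.

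In this paper we solve the problem for every $M$. For (v) we use only abelian coverings, and the manifolds being compared need not cover a common base.

In Section~\ref{slinks} we isolate the density property that is needed, check it for the links coming from pseudo-Anosov maps, and derive some consequences for linking numbers.

In Section~\ref{sBC} we define the system and prove (i)--(iv) in Theorem~\ref{kms}. The method is that of \cite{lln}: KMS-states are measures with a scaling property, and at high temperature their Fourier coefficients are killed by an Euler product. We then show that the algebra $\A$ remembers all homological relations between the components of $L$. The use of primitive ideals and index maps for this purpose comes from \cite{kt,bt}.

In Section~\ref{sflow} we prove that these relations determine the flow and the manifold, see Theorem~\ref{rigid}. The known proofs for global fields reconstruct a field and do not apply here. Instead we attach to each closed orbit its mean linking with all the others, compute this quantity by means of Fried's pairs of pants \cite{fr2}, and read off the homoclinic points from its asymptotics. Similar expansions along homoclinic families are used for marked length spectra in \cite{bdkl}. Property (v) follows in Corollary~\ref{main}.

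\section{Links and homology}\label{slinks}

Throughout, $M$ is a closed connected oriented $3$-manifold and $L$ is a countably infinite set of disjoint oriented knots in $M$, any finitely many of which form a tame link. The letters $S$ and $T$ denote finite subsets of $L$. Put $H_S=H_1(M\setminus S;\Z)$ and let $m_p$ be the meridian of $p\in L$. For $p\in S$ we have $H_{S\setminus\{p\}}=H_S/\Z m_p$. Put
$$
R_S=\ker\big(\Z[L\setminus S]\to H_S\big),\qquad R=R_\emptyset .
$$

Given lengths $\ell\colon L\to(0,\infty)$, assume that $\sum_pe^{-\beta\ell(p)}$ converges for $\beta>\beta_c>0$ and tends to infinity as $\beta\downarrow\beta_c$. The density of $L_1\subset L$ is the limit of $\sum_{p\in L_1}e^{-\beta\ell(p)}/\sum_{p\in L}e^{-\beta\ell(p)}$ as $\beta\downarrow\beta_c$.

\begin{definition}
We say that $(L,\ell)$ has the \emph{density property} if, in addition, for every $S$ and every homomorphism $\rho$ of $H_S$ onto a finite group $\Gamma$ the set $\{p\notin S\mid\rho(p)=0\}$ has density $1/|\Gamma|$.
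\end{definition}

Since $H_S$ is finitely generated and finite sets have density zero, this property has the following consequences.
\begin{itemize}
\item[(D1)] If $S\subset T$, the knots outside $T$ generate $H_S$. Otherwise they would all vanish in a nontrivial finite quotient.
\item[(D2)] If $\chi\ne1$ is a character of $H_S$ of finite order and $\beta\le\beta_c$, then $\sum_{p\notin S}(1-\operatorname{Re}\chi(p))e^{-\beta\ell(p)}=\infty$.
\item[(D3)] A nonzero homomorphism $H_S\to\Q$ vanishes only on a set of knots of density zero. To see this, rescale it to be onto $\Z$ and reduce modulo large primes.
\end{itemize}

Let $\Sigma$ be a closed connected oriented surface, $E\subset\Sigma$ a finite set, and $f$ an orientation preserving pseudo-Anosov homeomorphism of $(\Sigma,E)$ with dilatation $\lambda$. One-pronged singularities are allowed in $E$, and linear Anosov maps of the torus are included. We use the following standard facts \cite{flp,mcc}. The two invariant foliations define a flat metric with cone points, which we normalize to have area one. All nonsingular leaves are dense. We have $|\Fix f^m|\sim\lambda^m$, and the sets $\Fix f^m$ become equidistributed with respect to area. The powers of $f$ have finite index in the group of homeomorphisms commuting with $f$.

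\begin{definition}
We call $L$ a \emph{pseudo-Anosov link} with binding $B$ if $B\subset L$ is finite, $M\setminus B$ is the mapping torus of such an $f$ on $\Sigma\setminus E$, and $L\setminus B$ consists of all closed orbits of the suspension flow, oriented by the flow.
\end{definition}

We identify a closed orbit $\gamma$ with the corresponding periodic orbit of $f$ and write $|\gamma|$ for its period. Any finite set of closed orbits can be added to the binding.

Every $M$ contains a pseudo-Anosov link, because it has an open book decomposition with pseudo-Anosov monodromy \cite{ch}. The closed orbits of any transitive Anosov or pseudo-Anosov flow on $M$ also form such a link, with the boundary of a Birkhoff section as binding \cite{fr2,bru}.

\begin{proposition}\label{dens}
Let $L$ be a pseudo-Anosov link. Put $\ell(\gamma)=|\gamma|$ for $\gamma\notin B$, and choose positive lengths on $B$ arbitrarily. Then $(L,\ell)$ has the density property, with $\beta_c=\log\lambda$.
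\end{proposition}

\begin{proof}
We follow Kronecker's count of split primes. The number of orbits of period $m$ is asymptotic to $\lambda^m/m$, so
\begin{equation}\label{elog}
\sum_\gamma e^{-\beta\ell(\gamma)}\sim-\log(\beta-\beta_c)\quad\text{as }\beta\downarrow\beta_c .
\end{equation}
Given $\rho\colon H_S\to\Gamma$, we may assume that $B\subset S$. Consider the connected covering of $M\setminus S$ defined by $\rho$. The preimage of the fibre has, say, $d$ components, which the lifted flow permutes cyclically. The return map to one of them is pseudo-Anosov, with dilatation $\lambda^d$ and return time $d$. Hence \eqref{elog} also holds for the closed orbits in the covering.

An orbit with $\rho(\gamma)=0$ has $|\Gamma|$ lifts, all of length $\ell(\gamma)$. Any other orbit has at most $|\Gamma|$ lifts, of length at least $2\ell(\gamma)$, and these contribute a bounded amount as $\beta\downarrow\beta_c$. Comparing the two sums gives the result.
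\end{proof}

From now on all links have the density property. Put $V_S=\operatorname{Hom}(H_S,\Q)$ and $V=\bigcup_SV_S$. By (D1), $V_S$ is the space of functions on $L\setminus S$ that annihilate $R_S$, and a class $F\in V$ is determined by its values outside any finite set. Define
$$
\partial F=\sum_pF(m_p)\,p .
$$
Then $F\in V_S$ if and only if $\partial F$ is supported on $S$. By Lefschetz duality $F$ is the intersection number with a $2$-chain whose boundary is $\partial F$. Thus $\partial V=R\otimes\Q$, the integer valued classes are mapped onto $R$, and the symmetry of linking numbers says that
\begin{equation}\label{esym}
F_1(\partial F_2)=F_2(\partial F_1)\quad\text{if $\partial F_1$ and $\partial F_2$ have disjoint supports}.
\end{equation}
By (D1), the coefficients of an element of $R$ can be prescribed arbitrarily on any finite set.

\begin{lemma}\label{indep}
Every function $T\to\Q$ is the restriction of a class $F\in V$ with $\partial F$ supported off $T$.
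\end{lemma}

\begin{proof}
If not, there is a nonzero $c\in\Q[T]$ annihilated by all such $F$. Taking $F\in V_\emptyset$ we see that $c=\partial F_1$ for some $F_1$. By \eqref{esym}, $F_1$ annihilates every element of $R$ supported off $T$. So it agrees off $T$ with a class in $V_\emptyset$. Hence $F_1\in V_\emptyset$ and $c=0$, a contradiction.
\end{proof}

Let $(M',L')$ be a second pair, whose data we mark by primes. A bijection $\Phi\colon L\to L'$ is called a \emph{homological equivalence} if $\Phi(R_S)=R'_{\Phi S}$ for all $S$. By (D1) it induces isomorphisms $H_S\cong H'_{\Phi S}$, and hence an isomorphism $V\to V'$, $F\mapsto F'=F\circ\Phi^{-1}$.

\begin{lemma}\label{sign}
For a homological equivalence $\Phi$ there is a sign $\varepsilon$ such that $\partial F'=\varepsilon\,\Phi(\partial F)$ for all $F\in V$.
\end{lemma}

\begin{proof}
The functionals $F\mapsto F(m_p)$ and $F\mapsto F'(m_{\Phi p})$ both have kernel $\bigcup_{S\not\ni p}V_S$, and both map the integer valued classes onto $\Z$. So they differ by a sign $\varepsilon_p$. Put $L^\pm=\{p\mid\varepsilon_p=\pm1\}$, and suppose that both sets are nonempty.

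The involution $p\mapsto\varepsilon_pp$ preserves $R\otimes\Q$. Therefore $R\otimes\Q=R^+\oplus R^-$, where $R^\pm$ consists of the elements supported on $L^\pm$. Both summands are nonzero, since every knot occurs in some element of $R$. If $\partial F_\pm\in R^\pm$, then by \eqref{esym}
$$
F_+(\partial F_-)=-F'_+(\partial F'_-)=-F'_-(\partial F'_+)=-F_-(\partial F_+)=-F_+(\partial F_-).
$$
So a class $F_+$ with $0\ne\partial F_+\in R^+$ annihilates $R^-$, and hence agrees on $L^-$ with some $F_0\in V_\emptyset$. By (D3) applied to $F_+-F_0$, the set $L^-$ has density zero. In the same way $L^+$ has density zero, which is absurd.
\end{proof}

\section{Bost-Connes systems for $3$-manifolds}\label{sBC}

Let $G_S$ be the profinite completion of $H_S$ and put $G=\varprojlim G_S$. This is the Galois group of the maximal abelian covering of $M$ branched over $L$. Put $J=\Z[L]$, let $J^+$ be the semigroup of elements with nonnegative coefficients, and extend $\ell$ additively to $J$. Choose a parallel curve for each knot. These curves define a homomorphism $\Fr\colon J\to G$, and for $p\notin S$ the image of $\Fr(p)$ in $G_S$ is the class of $p$.

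Let $\Omega$ be the restricted product of the spaces $\Z\cup\{\infty\}$, indexed by $L$, with respect to the subsets $\Z_+\cup\{\infty\}$. Define $X$ as the quotient of $G\times\Omega$ in which $(g,v)$ and $(g',v)$ are identified when $g-g'$ lies in the closed subgroup generated by the meridians $m_p$ with $v_p=\infty$. The group $J$ acts on $X$ by
$$
c\,(g,v)=(g-\Fr(c),v+c).
$$
Adding $k_pm_p$ to the parallel of $p$ for each $p$ gives a conjugate action, the conjugacy being $(g,v)\mapsto(g-\sum_{v_p<\infty}k_pv_pm_p,v)$. The space $X$ is the analogue of the balanced product of \cite{hp,lln}, with meridians generating the inertia groups as in \cite{nu}.

Let $Y\subset X$ be the open set where $v\ge0$. For $c\in\Z_+^S$ and a character $\chi$ of $G_S$ define a function on $Y$ by
$$
e_{S,c,\chi}(g,v)=\begin{cases}\chi(g),&\text{if }v|_S=c,\\0,&\text{otherwise}.\end{cases}
$$
These functions are continuous and separate points. Hence $Y$ is compact and metrizable, and by the Stone-Weierstrass theorem they span a dense subspace of $C(Y)$. Put
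$$
\A=\A(M,L)=1_Y\big(C_0(X)\rtimes J\big)1_Y,\qquad\sigma_t(eu_c)=e^{it\ell(c)}eu_c\quad(e\in C_0(X),\ c\in J).
$$
The group $G$ acts on $X$ by translation of the first coordinate, and so by automorphisms of $\A$ that commute with $\sigma$. Put $Y_0=\{v=0\}\cong G$ and
$$
\zeta_L(\beta)=\sum_{c\in J^+}e^{-\beta\ell(c)}=\prod_{p\in L}\big(1-e^{-\beta\ell(p)}\big)^{-1}.
$$

\begin{theorem}\label{kms}
Assume that $(L,\ell)$ has the density property. Then for $(\A,\sigma)$ we have:
\begin{itemize}
\item[(i)] no KMS$_\beta$-state exists for $\beta<0$;
\item[(ii)] there is exactly one KMS$_\beta$-state for every $\beta\in(0,\beta_c]$;
\item[(iii)] for $\beta>\beta_c$ the extremal KMS$_\beta$-states correspond to the points $y\in Y_0$, and they are given on $C(Y)$ by
$$
\varphi_{\beta,y}(e)=\zeta_L(\beta)^{-1}\sum_{c\in J^+}e^{-\beta\ell(c)}e(cy);
$$
the group $G$ acts on them freely and transitively, and their partition function is $\zeta_L$;
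\item[(iv)] the extremal ground states correspond to the points of $Y_0$ and are the limits of $\varphi_{\beta,y}$ as $\beta\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
A point of $Y$ with nontrivial isotropy lies in one of the sets $Y_p=\{v_p=\infty\}$. We have $pY_p=Y_p$ and $\ell(p)\ne0$. In this situation \cite[Proposition 1.1]{lln} says that for $\beta\ne0$ the KMS$_\beta$-states correspond, by restriction to $C(Y)$, to the Radon measures $\mu$ on $X$ such that
\begin{equation}\label{escale}
\mu(Y)=1,\qquad\mu(cZ)=e^{-\beta\ell(c)}\mu(Z)\quad\text{for $c\in J$ and Borel $Z\subset X$}.
\end{equation}
Since $pY\subset Y$, we get (i). For $\beta>0$ and $c\in J^+$ we have $\mu\{v\ge c\}=e^{-\beta\ell(c)}$. So on $(Y,\mu)$ the coordinates $v_p$ are independent and geometrically distributed, and in particular finite almost everywhere.

Let $\beta>\beta_c$. By the Borel-Cantelli lemma $\mu|_Y$ is carried by the disjoint union of the sets $cY_0$, $c\in J^+$. Therefore the solutions of \eqref{escale} correspond to the measures on $Y_0$ of mass $\zeta_L(\beta)^{-1}$. The point $y$ gives the Gibbs state of the representation on $\ell^2(J^+y)$, with Hamiltonian $\delta_{cy}\mapsto\ell(c)\delta_{cy}$. This proves (iii).

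We have $Y_0=Y\setminus\bigcup_{\ell(c)>0}cY$, and $Y_0$ is disjoint from its nontrivial translates. By \cite[Proposition 1.3]{lln} the ground states then correspond to the probability measures on $Y_0$, and (iv) follows.

Now let $0<\beta\le\beta_c$. The product of the Haar measure of $G$ with the geometric distributions gives a solution of \eqref{escale}. For an arbitrary solution $\mu$ we compute the integrals of $e_{S,c,\chi}$. By \eqref{escale} it suffices to take $c=0$. For $\chi=1$ the integral is determined by the distribution of $v$, so assume $\chi\ne1$.

Put $x_p=e^{-\beta\ell(p)}$ and take $T$ disjoint from $S$. Splitting $Y$ according to the value of $v|_T$ and using \eqref{escale}, we get
$$
\int e_{S,0,\chi}\,d\mu=\prod_{p\in T}\big(1-\overline{\chi(p)}x_p\big)^{-1}\int e_{S\cup T,0,\chi}\,d\mu .
$$
The last integral has absolute value at most $\prod_{p\in T}(1-x_p)$. Hence
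$$
\Big|\int e_{S,0,\chi}\,d\mu\Big|\le\prod_{p\in T}\frac{1-x_p}{|1-\chi(p)x_p|}\le\prod_{p\in T}\Big(1-\tfrac12x_p\big(1-\operatorname{Re}\chi(p)\big)\Big).
$$
By (D2) the right hand side tends to zero as $T$ increases. So the integral vanishes, and $\mu$ is unique.
\end{proof}

The algebra $\A$ does not depend on $\ell$. We show next how much of the link it retains.

\begin{proposition}\label{cstar}
If $L$ and $L'$ have the density property and $\A(M,L)\cong\A(M',L')$, then there is a homological equivalence $L\to L'$.
\end{proposition}

\begin{proof}
For $x=(g,v)\in X$ put $W(x)=\{p\mid v_p<\infty\}$, and let $X_S=\{x\mid W(x)=S\}\cong G_S\times\Z^S$. Every point of $X_S$ has isotropy group $R_S$.

We claim that the orbit closure of $x$ contains $X_S$ whenever $S\subset W(x)$. A basic neighbourhood of a point of $X_S$ prescribes $v|_S$, imposes lower bounds on the other coordinates $v_p$, and prescribes the image of $g$ in a finite quotient of $G_S$. A translate of $x$ meets the conditions on $v$. By (D1) we can then correct $g$ by an element of $J^+$ supported off $S$, which proves the claim. Note also that $W(x_1)\subset W(x)$ for every $x_1$ in the orbit closure of $x$.

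The algebra $\A$ is a full corner of $C_0(X)\rtimes J$. By \cite[Theorem 8.39]{wil} its primitive ideal space is therefore the quotient of $X\times\hat J$ in which $(x,\chi)$ and $(x_1,\chi_1)$ are identified when the orbit closures coincide and the characters agree on the isotropy group. Denote the ideal defined by $(x,\chi)$ by $P(x,\chi)$, and put $W(P(x,\chi))=W(x)$. Then:
\begin{itemize}
\item[(a)] the ideals with $W=S$ form a copy of the connected Hausdorff space $\hat R_S$;
\item[(b)] $P\subset P_1$ implies $W(P_1)\subset W(P)$;
\item[(c)] $P(x,\chi)\subset P(x_1,\chi)$ if $W(x_1)$ is a finite subset of $W(x)$;
\item[(d)] for $x\in X_S$ and $x_1\in X_\emptyset$ we have $P(x,\chi)\subset P(x_1,\chi_1)$ if and only if $\chi=\chi_1$ on $R_S$.
\end{itemize}
Here (c) follows from the claim and the continuity of the quotient map. The necessity in (d) holds because the unitaries $u_r$, $r\in R_S$, are central in the quotient defined by $\overline{X_S}$.

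By (a)--(c), $|W(P)|$ is the supremum of the lengths of strictly increasing chains of primitive ideals starting at $P$. The condition $p\in W(P)$ is open, so the connected components of $\{P:|W(P)|=1\}$ are the spaces $\hat R_{\{p\}}$. An isomorphism $\Theta\colon\A\to\A'$ therefore defines a bijection $\Phi\colon L\to L'$. By (b) and (c), $W(\Theta P)=\Phi W(P)$ for all $P$.

Thus $\Theta$ induces homeomorphisms $\hat R_S\to\hat R'_{\Phi S}$, and by (d) they are compatible with the restriction maps $\hat R\to\hat R_S$. Every circle valued function on $\hat R_S$ is homotopic to a unique element of $R_S$. We obtain an isomorphism $\theta\colon R\to R'$ such that $\theta(R_S)=R'_{\Phi S}$ for all $S$. It remains to show that $\theta=\Phi$ on $R$.

Fix $p$. The invariant set $X_{\{p\}}\cup X_\emptyset$ defines a quotient $\A_p$ of $\A$ and an extension
$$
0\to\mathcal K\otimes\big(C(G_{\{p\}})\rtimes\Z[L\setminus\{p\}]\big)\to\A_p\to C(G_\emptyset)\rtimes J\to0 .
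$$
The isomorphism $\Theta$ carries it to the extension for $\Phi p$. In $\A_p$ the elements $u_q$, $q\ne p$, are unitary, while $u_p$ is an isometry whose defect projection $d_p$ is the indicator function of $\{v_p=0\}$. So the index map sends $[u_r]$ to $-r_p[d_p]$.

For $r\in R$ the unitary $u_r$ is central in $C(G_\emptyset)\rtimes J$. The centre is $C(\hat R)$, so $\Theta(u_r)$ is homotopic to $u_{\theta r}$. Hence $r_p[\Theta d_p]=(\theta r)_{\Phi p}[d_{\Phi p}]$. The Haar measure defines a faithful trace on the ideal. Applying it we get $(\theta r)_{\Phi p}=t_pr_p$, with $t_p>0$ independent of $r$. Both $r_p$ and $(\theta r)_{\Phi p}$ take all integer values, so $t_p=1$.
\end{proof}

\begin{remark}
(i) The closed orbits of a topologically mixing pseudo-Anosov flow, with their actual lengths, also have the density property, with $\beta_c$ equal to the entropy. This follows from \cite{mcm} and the prime orbit theorem \cite{pp}. So Theorem~\ref{kms} applies, and the partition function is the Ruelle zeta function of the flow.

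(ii) Reversing the orientations of all the knots does not change the system, as the map $(g,v)\mapsto(-g,v)$ shows. Hence the direction of a flow cannot be recovered.
\end{remark}

\section{Linking of closed orbits}\label{sflow}

The goal of this section is the following result.

\begin{theorem}\label{rigid}
Let $L\subset M$ and $L'\subset M'$ be pseudo-Anosov links and $\Phi\colon L\to L'$ a homological equivalence. Then for a sufficiently large binding $B$ there is a homeomorphism $M\setminus B\to M'\setminus\Phi B$ that maps flow lines onto flow lines, maps every $\gamma\notin B$ onto $\Phi\gamma$, and takes the meridian of every $b\in B$ to a meridian of $\Phi b$. In particular, for every finite $S\subset L$ there is a homeomorphism $M\to M'$ that maps $S$ onto $\Phi S$.
\end{theorem}

We start by making $\Phi$ preserve periods. Enlarge the bindings so that $\Phi B=B'$, and put $N=M\setminus B$, $N'=M'\setminus B'$. Recall a theorem of Fried, see \cite{fr1}, \cite[Expos\'e 14]{flp}, and \cite{lmt} for punctured fibres. Let $C\subset H^1(N;\R)$ be the cone of classes that are nonnegative on all closed orbits. Then the class of the fibre lies in the interior of $C$, and every primitive integral class in the interior is dual to a connected cross-section with pseudo-Anosov return map.

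As $\Phi$ identifies $C$ with $C'$, we can replace $f'$ by the return map defined by the image of the fibre class of $N$. Then $|\Phi\gamma|=|\gamma|$ for all $\gamma\notin B$. Enlarging the bindings once more, we may assume that $E$ and $E'$ contain all singularities. Put $\Sigma^\circ=\Sigma\setminus E$. We orient each manifold so that the flow crosses the fibre positively, and use the lengths of Proposition~\ref{dens}.

For $F\in V$ define
$$
\mean(F)=\lim_{m\to\infty}\frac1{|\Fix f^m|}\sum_{x\in\Fix f^m}\frac{F(\gamma_x)}{|\gamma_x|}
$$
whenever the limit exists. Here $\gamma_x$ is the orbit of $x$, and the finitely many undefined terms are omitted. Since $\Phi$ preserves periods, $\mean(F')=\mean(F)$.

By a \emph{chart} we mean an orientation preserving local isometry from an open subset of the $(s,u)$-plane into $\Sigma^\circ$ that takes horizontal lines into stable leaves and vertical lines into unstable leaves. It need not be injective. The chain in the next lemma is Fried's pair of pants \cite{fr2}.

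\begin{lemma}\label{pants}
Let $x,y,z,z'$ be points whose convex hull lies in the domain of a chart. Assume that $f^m$ maps the path $[x,z]$ to the path $[x,z']$ and that $f^{m'}$ maps $[y,z']$ to $[y,z]$, where $m,m'\ge1$. Let $\langle x\rangle,\langle y\rangle,\langle z\rangle\in J$ be the closed trajectories of lengths $m$, $m'$, $m+m'$ through these points. Then there are an integer valued $F\in V$ and a polygon $Q$, as close as we wish to the quadrilateral $xz'yz$, such that
$$
\partial F=\langle z\rangle-\langle x\rangle-\langle y\rangle,\qquad\mean(F)=\tfrac12\det(y-x,z-z'),
$$
and for every closed orbit $\gamma$ other than these three, $F(\gamma)$ is the sum of the winding numbers of $Q$ about the preimages of the points of $\gamma$.
\end{lemma}

\begin{proof}
Move the midpoints of $[x,z]$ and $[y,z']$ slightly, so that the resulting broken lines contain no periodic points except their ends. This is possible because the periodic points form a countable set. The two broken lines and their images bound the polygon $Q$. Since $f$ preserves area, $Q$ has the same signed area as $xz'yz$, namely $\frac12\det(y-x,z-z')$.

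Add to $Q$ the two strips swept out by the broken lines under the flow in times $m$ and $m'$. We get a $2$-chain with boundary $\langle z\rangle-\langle x\rangle-\langle y\rangle$; let $F$ be its dual class. The other closed orbits miss the strips, which gives the formula for $F(\gamma)$. The formula for the mean follows from the equidistribution of periodic points.
\end{proof}

Fix a closed orbit $\delta\notin B$, of period $n$, and a point $o\in\delta$. In a chart $\iota$ centred at $o$ the map $f^n$ is $(s,u)\mapsto(\Lambda^{-1}s,\Lambda u)$, where $\Lambda=\pm\lambda^n$. Using this formula we extend $\iota$ to a region $\{|su|<\mathrm{const}\}$. Then the two axes parametrize the whole stable and unstable leaves $W^s$ and $W^u$ of $o$.

A \emph{passage} is a triple $a=(u,s,t)\in\R^*\times\R^*\times\Z$ such that $f^t\iota(0,u)=\iota(s,0)$. It belongs to an orbit homoclinic to $\delta$. Every homoclinic orbit has a passage, and all its passages are then
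\begin{equation}\label{epass}
(\Lambda^iu,\ \Lambda^{-j}s,\ t+(j-i)n),\qquad i,j\in\Z .
\end{equation}
In a fixed neighbourhood of $(0,u)$ the map $f^{t+kn}$ is given in the chart by the affine map
$$
T_{a,k}(\xi,u+\eta)=\big(\Lambda^{-k}(s\pm\lambda^{-t}\xi),\ \pm\Lambda^k\lambda^t\eta\big).
$$

Take passages $a_i=(u_i,s_i,t_i)$ and integers $k_i$, indexed by $i\in\Z/r\Z$, and put $k=\min k_i$. For large $k$ there are unique points $z_i$ with $T_{a_i,k_i}z_i=z_{i+1}$. Solving these linear equations we find
\begin{equation}\label{ecoord}
z_i=\big(\Lambda^{-k_{i-1}}s_{i-1}+O(\Lambda^{-2k}),\ u_i+O(|\Lambda|^{-k})\big).
\end{equation}
So the points $z_i$ lie in the neighbourhoods just mentioned, and they define a closed trajectory $\gamma(a_1,k_1,\dots,a_r,k_r)$ of length $\sum_i(t_i+k_in)$.

Let $V^\delta$ be the space of $F\in V$ such that $F(m_\delta)=0$ and $F(\delta)=0$. A homoclinic orbit $w$ can be closed up to a loop in a thin neighbourhood of $\delta$. For $F\in V^\delta$ the value $F(w)$ on this loop does not depend on the choices. If $a_i$ belongs to $w_i$, then for large $k$
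\begin{equation}\label{eadd}
F\big(\gamma(a_1,k_1,\dots,a_r,k_r)\big)=F(w_1)+\dots+F(w_r).
\end{equation}

\begin{lemma}\label{limit}
{\rm(i)} Given distinct homoclinic orbits $w_1,\dots,w_r$, there is an integer valued $F\in V^\delta$ with $F(w_1)=1$ and $F(w_i)=0$ for $i>1$.

{\rm(ii)} Let $(\gamma_i)_i$ be a sequence of distinct closed orbits such that $(F(\gamma_i))_i$ is bounded for every $F\in V^\delta$. Then along a subsequence $\gamma_i=\gamma(a_1,k_1,\dots,a_r,k_r)$, with $r\ge1$ and the passages fixed, and with all $k_j$ tending to infinity.
\end{lemma}

\begin{proof}
We first show that every point of $\Sigma^\circ\setminus\delta$ lies in the interior of an arbitrarily small disc $\Delta$ such that $\gamma\mapsto|\gamma\cap\Delta|$ agrees, on all but three orbits, with a class in $V^\delta$.

Take a small flat rectangle around the point, disjoint from $\delta$, and periodic points $x,y$ inside it near two opposite corners. Let $m,m'$ be large even multiples of their periods. Near $x$ and $y$ the maps $f^m$ and $f^{m'}$ are hyperbolic affine maps $T_x$ and $T_y$. These formulas remain valid on the convex sets of points of the rectangle that $T_x$, respectively $T_y$, maps into the rectangle. The fixed point $z$ of $T_yT_x$ and the point $z'=T_xz$ are close to the other two corners. Lemma~\ref{pants} now gives the required class, up to a sign.

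For (i), choose $\Delta$ around a point of $w_1$, so small that its closure meets $w_1\cup\dots\cup w_r$ only in that point.

For (ii), the discs show that $|\gamma_i\cap K|$ is bounded for every compact $K\subset\Sigma^\circ\setminus\delta$. As $|\gamma_i|\to\infty$, it follows that for large $i$ the orbits $\gamma_i$ stay at a positive distance from any given periodic orbit in $\Sigma^\circ\setminus\delta$. It also follows that $\gamma_i$ consists of a bounded number of points together with a bounded number of segments, each of which stays near $\delta$ or near one orbit in $E$.

To bound the time spent near $E$, consider the mapping torus $M_0$ of $f$ on the closed surface $\Sigma$. All its closed orbits form a pseudo-Anosov link. By Lemma~\ref{indep} there is a class $F$ for this link, with boundary off $\delta\cup E$, such that $F(\delta)=0$ and $F(\gamma)=|\gamma|$ for the orbits $\gamma\subset E$. Restricted to $N$ it gives a class in $V^\delta$. For large $i$ the orbits $\gamma_i$ remain in a compact part of the complement of $\partial F$ in $M_0$. Hence $F(\gamma_i)$ differs by $O(1)$ from the total length of the segments near $E$, and this length is bounded.

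So $\gamma_i$ has boundedly many points outside a small fixed neighbourhood of $\delta$, and it has at least one. Pass to a subsequence for which these points form $r$ groups of bounded duration, separated by times tending to infinity, and for which the first point of each group converges. The limit points are homoclinic to $\delta$. Choose passages $a_1,\dots,a_r$ for them. Between the groups $\gamma_i$ follows the linear map near $\delta$, so its points near $\iota(0,u_j)$ solve the equations $T_{a_j,k_j}z_j=z_{j+1}$ for some $k_j\to\infty$.
\end{proof}

In particular, by (i) and \eqref{eadd}, the trajectories $\gamma(a,k)$, and $\gamma(a,k,b,j)$ for passages $a,b$ of distinct orbits, are not multiple for large $k$ and $j$. They are therefore elements of $L$.

Next, choose a finite set $T_0$ of closed orbits, not containing $\delta$, that spans $H_1(M;\Q)$. Consider the classes $F$ that have a mean, have boundary off $T_0$ and vanish on $T_0$. The map $\partial$ is injective on this space. So there is a $\Q$-linear map $\alpha\colon\Q[L]\to\R$ such that $\alpha(\partial F)=\mean(F)$ for all these $F$.

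\begin{lemma}\label{action}
There are numbers $\alpha_a$, indexed by the passages $a=(u_a,s_a,t_a)$, such that as $k,j\to\infty$
\begin{align*}
\alpha(\gamma(a,k))&=k\alpha(\delta)+\alpha_a+s_au_a\Lambda^{-k}+O(\Lambda^{-2k}),\\
\alpha(\gamma(a,k,b,j))&=(k+j)\alpha(\delta)+\alpha_a+\alpha_b+s_au_b\Lambda^{-k}+s_bu_a\Lambda^{-j}+O(\Lambda^{-2\min(k,j)}).
\end{align*}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{pants} twice. In both cases the quadrilateral shrinks to a compact segment of $W^u$, which contains no point of $T_0$. So for large $k$ and $j$ the class $F$ vanishes on $T_0$, and $\alpha(\partial F)=\mean(F)$.

First let $x$ and $z$ be the fixed points of $T_{a,k}$ and $T_{a,k+1}$, and put $y=0$, $z'=T_{a,k}z$. Up to the errors in \eqref{ecoord},
$$
x=(\Lambda^{-k}s_a,u_a),\qquad z=(\Lambda^{-k-1}s_a,u_a),\qquad z'=(\Lambda^{-k}s_a,\Lambda^{-1}u_a).
$$
Hence
$$
\alpha(\gamma(a,k+1))-\alpha(\gamma(a,k))-\alpha(\delta)=(\Lambda^{-1}-1)s_au_a\Lambda^{-k}+O(\Lambda^{-2k}).
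$$
Summing over $k$ we get the first formula.

Now let $x$, $y$ and $z$ be the fixed points of $T_{a,k}$, $T_{b,j}$ and $T_{b,j}T_{a,k}$, and put $z'=T_{a,k}z$. Up to the same errors,
$$
x=(\Lambda^{-k}s_a,u_a),\quad y=(\Lambda^{-j}s_b,u_b),\quad z=(\Lambda^{-j}s_b,u_a),\quad z'=(\Lambda^{-k}s_a,u_b).
$$
Therefore $\alpha(\gamma(a,k,b,j))-\alpha(\gamma(a,k))-\alpha(\gamma(b,j))$ equals
$$
(\Lambda^{-k}s_a-\Lambda^{-j}s_b)(u_b-u_a)+O(\Lambda^{-2\min(k,j)}),
$$
and the second formula follows from the first.
\end{proof}

We make the same constructions for $f'$ and $\delta'=\Phi\delta$, with $T_0'=\Phi T_0$. By Lemma~\ref{sign} we can take $\alpha'=\varepsilon\,\alpha\circ\Phi^{-1}$.

\begin{lemma}\label{passages}
There is $\kappa\in\R^*$ such that $(u,s,t)\mapsto(\kappa u,\varepsilon\kappa^{-1}s,t)$ is a bijection from the passages of $f$ at $\delta$ onto the passages at $\delta'$ of one of the maps $f'$ and $f'^{-1}$.
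\end{lemma}

\begin{proof}
Let $a$ be a passage of a homoclinic orbit $w$. By \eqref{eadd}, Lemma~\ref{limit}(ii) applies to the sequence $\Phi\gamma(a,k)$. So there are homoclinic orbits $w'_1,\dots,w'_r$ of $f'$ such that $F(w)=\sum_iF'(w'_i)$ for all $F\in V^\delta$. In the same way each functional $F\mapsto F'(w_i')$ is a nonempty sum of functionals defined by homoclinic orbits of $f$. These functionals are linearly independent by Lemma~\ref{limit}(i), so $r=1$. We obtain a bijection $w\mapsto w'$ with $F'(w')=F(w)$.

The argument applies to every subsequence, and $\Phi$ preserves periods. Hence $w'$ has a passage $a'=(u_a',s_a',t_a)$, with the same third coordinate as $a$, such that $\Phi\gamma(a,k)=\gamma(a',k)$ for all large $k$. Comparing the first expansion of Lemma~\ref{action} for the two sides, we get
\begin{equation}\label{esu}
\alpha'_{a'}=\varepsilon\alpha_a,\qquad\Lambda'=\Lambda,\qquad s'_au'_a=\varepsilon s_au_a .
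\end{equation}

Let $a$ and $b$ be passages of distinct orbits. By Lemma~\ref{limit} again, along a subsequence
$$
\Phi\gamma(a,k,b,2k)=\gamma(a',k',b',j'),\qquad k'+j'=3k,\qquad k',j'\to\infty .
$$
The second expansion of Lemma~\ref{action} gives
$$
\varepsilon s_au_b\Lambda^{-k}(1+o(1))=s'_au'_b\Lambda^{-k'}+s'_bu'_a\Lambda^{-j'}+O(\Lambda^{-2\min(k',j')}).
$$
The difference $k'-j'$ cannot stay bounded, since the right hand side would then be $O(|\Lambda|^{-3k/2})$. So along a further subsequence one of its first two terms dominates. It follows that $\varepsilon s_au_b$ equals $s'_au'_b$ or $s'_bu'_a$ in the group $\R^*/\Lambda^\Z$. By \eqref{esu} this means that in this group
$$
u'_a/u_a=u'_b/u_b\qquad\text{or}\qquad u'_a/s_a=u'_b/s_b .
$$

By \eqref{epass} the two ratios depend only on the homoclinic orbit. One of them must be constant. Indeed, if the first ratio differs on $w_1$ and $w_2$, then the second agrees on them, and any other orbit differs in the first ratio from $w_1$ or from $w_2$.

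Suppose that $u'_a/u_a$ is constant, with representative $\kappa$. By \eqref{epass} we can choose $a'$ with $u'_a=\kappa u_a$, keeping its third coordinate. Then $s'_a=\varepsilon\kappa^{-1}s_a$ by \eqref{esu}. The map $a\mapsto a'$ commutes with the transformations \eqref{epass}, so it is bijective.

If $u'_a/s_a$ is constant, then so is $s'_a/u_a$. The passages of $f'^{-1}$ are those of $f'$ with the first two coordinates interchanged, and we conclude in the same way.
\end{proof}

\begin{lemma}\label{conj}
There is a homeomorphism $h\colon\Sigma\to\Sigma'$ that conjugates $f$ to $f'$ or $f'^{-1}$ and maps $\delta$ onto $\Phi\delta$.
\end{lemma}

\begin{proof}
We may assume that Lemma~\ref{passages} holds with $f'$. Define $h$ on $W^u$ and on $W^s$ by
\begin{equation}\label{eh}
h\,\iota(0,u)=\iota'(0,\kappa u),\qquad h\,\iota(s,0)=\iota'(\varepsilon\kappa^{-1}s,0).
\end{equation}
The passages with $t=0$ show that the two definitions agree on the dense set $D=W^s\cap W^u$, and that $h$ maps $D$ bijectively onto $D'$.

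Let $x,y\in D$ lie in a flat rectangle in $\Sigma^\circ$. The stable segment through $x$ meets the unstable segment through $y$ in a point of $D$. By \eqref{eh}, the distance from $hx$ to $hy$ is thus at most $|\kappa|+|\kappa|^{-1}$ times the distance from $x$ to $y$ in the rectangle. So $h|_D$ extends to a map on $\Sigma^\circ$ that is Lipschitz for the path metric, and then to the completion $\Sigma$. The same holds for its inverse, so the extension is a homeomorphism.

The set $D$ is dense in $W^u$ and in $W^s$ for the leaf topology, so the extension satisfies \eqref{eh}. The passages with $t=1$ now give $hf=f'h$ on the dense set $W^u\cap f^{-1}W^s$, hence everywhere. Finally, $h(o)=o'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Lemma~\ref{conj} provides a conjugacy for each $\delta\notin B$. Up to powers of $f$ there are only finitely many conjugacies from $f$ to $f'^{\pm1}$. So one of them, $h$, satisfies $h\gamma=\Phi\gamma$ on a set of orbits that does not have density zero.

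The map $h$ induces a homeomorphism of the closed mapping tori $M_0\to M'_0$. The space $V$ is the same for $M$ and for $M_0$, since both are obtained from $N$ by adding finitely many knots. We therefore get an isomorphism $V\to V'$, $F\mapsto F^h$, with $F^h(h\gamma)=F(\gamma)$ for almost all $\gamma$. By (D3), $F^h=F'$.

Let $\gamma\notin B$. The condition $F(m_\gamma)=0$ is equivalent both to $F'(m_{\Phi\gamma})=0$ and to $F'(m_{h\gamma})=0$, with meridians taken in $M_0'$. Distinct orbits in $M_0'$ define distinct conditions by (D1). Hence $h\gamma=\Phi\gamma$ for all $\gamma\notin B$. It follows that $h(E)=E'$. So $h$ induces a homeomorphism $\hat h\colon N\to N'$ that maps flow lines onto flow lines and $\gamma$ onto $\Phi\gamma$.

For $b\in B$ the curve $\hat h(m_b)$ lies in one of the toral ends of $N'$. By Lemma~\ref{sign}, for a sign independent of $F$,
$$
F'(\hat h(m_b))=\pm F'(m_{\Phi b})\quad\text{for all }F\in V .
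$$
The values of $F'$ on the meridians and parallels of all components of $B'$ can be prescribed arbitrarily: use (D1) for the meridians, and then Lemma~\ref{indep} for the parallels. Therefore $\hat h(m_b)$ lies in the end corresponding to $\Phi b$, and is homologous there to $\pm m_{\Phi b}$.

A homeomorphism of link complements that preserves meridians extends over the links after a modification in arbitrarily small neighbourhoods of them. Choosing these neighbourhoods disjoint from $S\setminus B$ gives the last assertion.
\end{proof}

Together with Proposition~\ref{dens}, Theorem~\ref{kms} and Proposition~\ref{cstar}, this solves the problem stated in the introduction.

\begin{corollary}\label{main}
Every closed connected oriented $3$-manifold $M$ contains a pseudo-Anosov link $L$, and for any such link the system $(\A(M,L),\sigma)$ has properties {\rm(i)--(iv)} of the introduction with $\beta_c=\log\lambda$. If $L'\subset M'$ is another pseudo-Anosov link and the C$^*$-algebras $\A(M,L)$ and $\A(M',L')$ are isomorphic, then $M$ and $M'$ are homeomorphic. Moreover, outside finite sublinks the two flows are orbit equivalent, up to reversal of time.
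\end{corollary}

\begin{remark}
If $M$ is an integral homology sphere, then linking numbers identify $H_S$ with $\Z^S$. So for two such manifolds any bijection $L\to L'$ that preserves the linking numbers of distinct components is a homological equivalence. Theorem~\ref{rigid} then says that the abstract linking matrix of a pseudo-Anosov link determines the manifold and every finite sublink up to homeomorphism.
\end{remark}

\end{document}
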